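\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Fact}{Fact}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Def}{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\D}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\N}{\mathcal N}
\newcommand{\Nt}{\widetilde{\mathcal N}}
\newcommand{\Ce}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\n}{\mathfrak n}
\newcommand{\bO}{\mathbf O}

\title[Quasi-exceptional sets on the nilpotent cone]
{Quasi-exceptional sets on the nilpotent cone:\\ a short proof}
\author{Claude}
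\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezrukavnikov proved that the direct images of dominant line bundles under
the Springer map form a quasi-exceptional set generating the derived category
of equivariant coherent sheaves on the nilpotent cone, and that the
$t$-structure of this set is the perverse one. The Lusztig--Vogan bijection
follows. We give a shorter proof. The $t$-structure is constructed first, on
the subcategory generated by the set, by sorting the factors of an iterated
extension. Generation then follows formally, by truncating a finite piece of
a free resolution. Neither resolutions of orbit closures nor gluing of
$t$-structures are needed.
\end{abstract}
\maketitle

\section{Introduction}

Fix a simple algebraic group $G$ over $\Ce$, with nilpotent cone $\N$ and
Springer resolution $\pi:\Nt\to\N$. Write $\Lambda^+\subset\Lambda$ for its
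dominant weights and its weights, and $\bO$ for the set of pairs $(O,E)$
formed by a $G$-orbit in $\N$ and the isomorphism class of an irreducible
equivariant vector bundle on it.

A natural bijection $\Lambda^+\leftrightarrow\bO$ was predicted by Lusztig
and by Vogan. Bezrukavnikov obtained one in \cite{B3} using the affine flag
variety, and gave a direct construction in \cite{B1}. The main theorem of
\cite{B1} concerns the objects $A_\lambda=R\pi_*\cO_{\Nt}(\lambda)$ of
$D^b(\Coh^G(\N))$. For $\lambda\in\Lambda^+$ they form a quasi-exceptional
set which generates this category, and the objects with antidominant weights
form the dual set. The corresponding $t$-structure is, up to a shift, the
perverse coherent one. Hence the irreducible objects of its core are indexed
both by $\Lambda^+$ and by $\bO$. We reprove all these statements
(Theorem~\ref{main} and Corollaries~\ref{perv} and~\ref{LV}).

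The proof in \cite{B1} has three main parts. The first is a calculation of
morphisms between the $A_\lambda$. The second shows that they generate. It
goes by induction on the support, and uses the Jacobson--Morozov resolution
of each orbit closure and a generation theorem for equivariant sheaves on a
vector bundle. The third attaches a $t$-structure to a generating
quasi-exceptional set, by forming quotient categories, constructing adjoint
functors, and applying the gluing theorem of \cite{BBD}. The later
treatments by Achar \cite{A}, in good characteristic, and by Nandakumar
\cite{Na}, for the exotic nilpotent cone, are modelled on this proof.

We interchange the second and third parts, and the geometry in the second
then disappears. Let $\D'$ be the subcategory generated by the $A_\lambda$.
An object of $\D'$ is an iterated extension of shifted standard and
costandard objects, and two neighbouring factors which are in the wrong order
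can be either exchanged or cancelled. This gives the $t$-structure on $\D'$
(Proposition~\ref{sort}). Now take a sheaf $F$ and a long finite piece $P$ of
a free resolution of $F$. The complex $P$ lies in $\D'$, and has only two
cohomology sheaves, placed far apart. A truncation of $P$ in the new
$t$-structure is therefore forced to agree with the ordinary one, so $F$ lies
in $\D'$ (Proposition~\ref{gen}). In particular, nilpotent orbits enter our
argument only in the final comparison with perverse sheaves.

\medskip

The first part, Propositions~\ref{W} and~\ref{orth} below, is a condensed
form of the calculation in \cite{B1}, and its ideas are not new. The
reduction to rank one comes from Demazure \cite{De}; see also Broer
\cite{Br}. The argument with the lowest nonvanishing degree is
Bezrukavnikov's. We do not need the vanishing of higher cohomology of
dominant line bundles on $\Nt$, which is used in \cite{B1}; Achar \cite{A}
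had already avoided it. The proof that the $A_\lambda$ are perverse up to a
shift is also that of \cite{B1}.

Rearranging the factors of an iterated extension is a familiar device, see
\cite[\S1.3]{BBD} and \cite[\S3]{A}. Proposition~\ref{gen} is an elementary
relative of theorems of Oppermann and \v S\v tov\'\i\v cek \cite{OS}, Neeman
\cite{Ne}, and Biswas et al.\ \cite{BCRPZ}. There a strong generator of a
thick subcategory containing the perfect complexes, or a bounded
$t$-structure on the perfect complexes, forces that subcategory to be the
whole bounded derived category. We do not use these theorems, or any result
of \cite{B1}. Apart from standard homological algebra and Bott's theorem, our
inputs are Facts~\ref{F1} and~\ref{F2}, which are inputs of \cite{B1} as
well.

\section{Quasi-exceptional sets and their $t$-structures}\label{abstract}

\subsection{Definitions}
All categories are $\Ce$-linear. In a triangulated category $\D$ we put
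$\Hom^n(X,Y)=\Hom(X,Y[n])$ and $\Hom^\bullet=\bigoplus_n\Hom^n$. We write
$Z\in X*Y$ if there is a distinguished triangle $X\to Z\to Y\to X[1]$; the
operation $*$ is associative \cite[1.3.10]{BBD}. For a set $S$ of objects,
$\langle S\rangle$ consists of the iterated extensions of objects of $S$,
including $0$. The subcategory \emph{generated} by $S$ is
$\langle\bigcup_n S[n]\rangle$. It is the smallest strictly full
triangulated subcategory containing $S$; direct summands are not adjoined.
The following terminology is that of \cite{B1}.

\begin{Def}
Let $\nabla_i\in\D$ be indexed by a totally ordered set, and let $\D_{<i}$ be
generated by the $\nabla_j$ with $j<i$. The set $\{\nabla_i\}$ is
\emph{quasi-exceptional} if $\Hom^\bullet(\nabla_i,\nabla_j)=0$ for $i<j$,
$\Hom^{<0}(\nabla_i,\nabla_i)=0$, and each $\End(\nabla_i)$ is a division
algebra. A set $\{\Delta_i\}$ is \emph{dual} to it if
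$\Hom^\bullet(\Delta_i,\nabla_j)=0$ for $i>j$, and $\Delta_i\cong\nabla_i$ in
$\D/\D_{<i}$.
\end{Def}

\begin{Def}
Consider an abelian category whose objects have finite length, and whose
irreducible objects $L_i$ are indexed by an ordered set. An object $M$ is
\emph{standard} if for some $i$ there is an epimorphism $M\to L_i$ whose
kernel has only factors $L_j$ with $j<i$, and
$\Hom(M,L_j)=\Ext^1(M,L_j)=0$ for $j<i$. \emph{Costandard} objects are
defined dually. The category is \emph{quasi-hereditary} if both exist for
every $i$.
\end{Def}

If $M$ and $M'$ are standard for the same $i$, then
$\Hom(M,M')\to\Hom(M,L_i)$ is bijective. It follows that the standard object
is determined by $i$ up to isomorphism, and dually so is the costandard one.

\subsection{Construction of the $t$-structure}
For the rest of this section $(I,\preceq)$ is a partially ordered set in
which the \emph{height} $h(i)=\#\{j\mid j\prec i\}$ of every element is
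finite, and $\Delta_i,\nabla_i$ ($i\in I$) are objects of $\D$. Let $\D_I$,
$\D_{\preceq i}$, $\D_{\prec i}$ be generated by the $\nabla_j$ with
$j\in I$, $j\preceq i$, $j\prec i$ respectively. We assume:
\begin{itemize}
\item[(Q1)] $\Hom^\bullet(\Delta_i,\nabla_j)=0$ for $i\ne j$, and
$\Hom^{<0}(\Delta_i,\nabla_i)=0$;
\item[(Q2)] $\Hom(\Delta_i,\nabla_i)$ is spanned by a nonzero morphism
$\phi_i$ whose cone lies in $\D_{\prec i}$.
\end{itemize}
In particular $\Delta_i\in\D_{\preceq i}$. We do not assume that $\D_I=\D$.

\begin{Prop}\label{sort}
The subcategories
$$\D_I^{\le0}=\langle\Delta_i[n]\mid i\in I,\ n\ge0\rangle,\qquad
\D_I^{>0}=\langle\nabla_i[n]\mid i\in I,\ n<0\rangle$$
form a $t$-structure on $\D_I$. It is the only one for which all $\Delta_i$
lie in degrees $\le0$ and all $\nabla_i$ in degrees $\ge0$.
\end{Prop}

We call it the \emph{$t$-structure of the set} $\{\nabla_i\}$.

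\begin{proof}
The two subcategories are stable under $[1]$ and $[-1]$ respectively, and
$\Hom(\D_I^{\le0},\D_I^{>0})=0$ by (Q1). We must show that every $M\in\D_I$
lies in $\D_I^{\le0}*\D_I^{>0}$.

Call $\Delta_i[n]$ for $n\ge0$ and $\nabla_i[n]$ for $n<0$ the \emph{letters}
of height $h(i)$. A word $X_1\cdots X_r$ \emph{spells} $M$ if
$M\in X_1*\dots*X_r$; the empty word spells $0$. Every $\nabla_i[n]$ is
spelled by letters of height $\le h(i)$. Indeed, for $n<0$ it is a letter,
and for $n\ge0$ it lies in $\Delta_i[n]*\D_{\prec i}$, so induction on $h(i)$
applies. Thus every object of $\D_I$ is spelled by some word, and every
object of $\D_{\prec i}$ by letters of height $<h(i)$.

Suppose that a word spelling $M$ contains two adjacent letters
$\nabla_j[m]\,\Delta_i[n]$ in this order. By associativity they may be
replaced by a single object $Z$ which fits into a triangle
$$\nabla_j[m]\to Z\to\Delta_i[n]\xrightarrow{\,f\,}\nabla_j[m+1].$$
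If $f=0$, then $Z$ is the direct sum of the two letters, and we exchange
them. If $f\ne0$, then, since $m<0\le n$, condition (Q1) forces $i=j$, $n=0$
and $m=-1$. So $Z\in\D_{\prec i}$ by (Q2), and we replace the two letters by
a word in letters of smaller height. In both cases the new word spells $M$.

Let $a_k$ be the number of letters of height $k$, and $b$ the number of
pairs consisting of a $\nabla$-letter and a $\Delta$-letter somewhere to its
right. If $N$ bounds the heights in the original word, each step decreases
$(a_N,\dots,a_0,b)$ lexicographically. So the process stops, and in the final
word all $\Delta$-letters precede all $\nabla$-letters, as required.

The two halves of any other $t$-structure with the stated property contain
$\D_I^{\le0}$ and $\D_I^{>0}$ respectively. Since each half of a
$t$-structure is the orthogonal of the other, both inclusions are equalities.
\end{proof}

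\subsection{A criterion for generation}

\begin{Prop}\label{gen}
Let $\D=D^b(\cC)$ for an abelian category $\cC$. In addition to {\rm(Q1)} and
{\rm(Q2)}, suppose that

a) for some $d\ge0$, the ordinary cohomology of all $\Delta_i$ and $\nabla_i$
lies in degrees $-d,\dots,0$;

b) every object of $\cC$ is a quotient of an object of $\cC\cap\D_I$.

\noindent Then $\D_I=\D$.
\end{Prop}

\begin{proof}
It suffices to show that every $F\in\cC$ lies in $\D_I$. By (b) there is an
exact sequence
$$0\to K\to P^{-d}\to\dots\to P^0\to P^1\to F\to0$$
with all $P^n\in\cC\cap\D_I$. The complex $P=(P^{-d}\to\dots\to P^1)$ lies in
$\D_I$. Ordinary truncation and Proposition~\ref{sort} give two distinguished
triangles
$$K[d]\to P\xrightarrow{\,f\,}F[-1],\qquad X\to P\xrightarrow{\,g\,}Y,$$
with $X\in\D_I^{\le0}$ and $Y\in\D_I^{>0}$. By (a), the ordinary cohomology
of $X$ lies in degrees $\le0$, and that of $Y$ in degrees $>-d$. Hence
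$$\Hom^{\le0}(S,Z)=0\qquad\text{for }S\in\{X,K[d]\},\ Z\in\{Y,F[-1]\}.$$
For the pair $(X,Y)$ this holds by Proposition~\ref{sort}, and for the other
three pairs by comparing ordinary degrees. So for both values of $Z$,
composition with $f$ and with $g$ gives bijections
$$\Hom(F[-1],Z)\xrightarrow{\ \sim\ }\Hom(P,Z)\xleftarrow{\ \sim\ }\Hom(Y,Z).$$
Surjectivity gives $u,v$ with $f=ug$ and $g=vf$, and injectivity shows that
$u$ and $v$ are mutually inverse. Thus $F[-1]\cong Y\in\D_I$.
\end{proof}

\subsection{Irreducible objects}

\begin{Prop}\label{irr}
Suppose that all $\Delta_i$ and $\nabla_i$ lie in the core $\cA$ of the
$t$-structure of Proposition~\ref{sort}. Let $L_i$ be the image of $\phi_i$.

a) The $L_i$ are irreducible, and every irreducible object of $\cA$ is
isomorphic to exactly one of them. For $j\ne i$ we have
$\Hom(L_j,\nabla_i)=0=\Hom(\Delta_i,L_j)$.

b) All objects of $\cA$ have finite length. The kernel and cokernel of
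$\phi_i$ have only factors $L_j$ with $j\prec i$, and
$L_i\in\D_{\preceq i}$.

c) For any order refining $\preceq$ the category $\cA$ is quasi-hereditary,
with standard objects $\Delta_i$ and costandard objects $\nabla_i$.
\end{Prop}

\begin{proof}
a) Let $0\ne M\in\cA$. As $M\in\D_I^{\le0}$ and $\Hom(M,M)\ne0$, there is a
nonzero morphism $\Delta_j[n]\to M$ for some $j$ and $n\ge0$; necessarily
$n=0$. Dually, $M$ has a nonzero morphism to some $\nabla_k$.

If $M$ is a subobject of $\nabla_i$, the composite $\Delta_j\to M\to\nabla_i$
is nonzero. So $j=i$, the composite is a multiple of $\phi_i$, and
$M\supset L_i$. Thus $L_i$ lies in every nonzero subobject of $\nabla_i$, and
is irreducible. Conversely, an irreducible $M$ embeds in some $\nabla_k$, and
so is isomorphic to $L_k$. The two $\Hom$ spaces embed in
$\Hom(\Delta_j,\nabla_i)$ and $\Hom(\Delta_i,\nabla_j)$, so they vanish. In
particular $L_i\not\cong L_j$.

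b) For $J\subset I$, consider the objects of $\D_I$ whose cohomology objects
in $\cA$ have finite length with factors $L_j$, $j\in J$. They form a
triangulated subcategory $\mathcal T_J$. Assume by induction on $h(i)$ that
$\nabla_j\in\mathcal T_{\{k\,\mid\,k\preceq j\}}$ and $L_j\in\D_{\preceq j}$
for all $j\prec i$. Then the cone of $\phi_i$ lies in
$\mathcal T_{\{j\,\mid\,j\prec i\}}$. Its cohomology objects are the kernel
and cokernel of $\phi_i$. These therefore have finite length with factors
$L_j$, $j\prec i$, and so lie in $\D_{\prec i}$. Both inductive assertions
for $i$ follow. We conclude also that $\mathcal T_I=\D_I$.

c) By (Q2) and induction, $\D_{\preceq j}$ is generated by the $\Delta_k$
with $k\preceq j$, as well as by the $\nabla_k$ with $k\preceq j$. It
contains $L_j$. So for $i\not\preceq j$ condition (Q1) gives
$\Hom^\bullet(\Delta_i,L_j)=0=\Hom^\bullet(L_j,\nabla_i)$. Since
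$\Ext^1_\cA=\Hom^1$, this and (b) prove (c).
\end{proof}

\section{Main result}

In this section $\D=D^b(\Coh^G(\N))$. Choose a Borel subgroup $B$ and a
maximal torus $T\subset B$. Let $\n$ be the Lie algebra of the unipotent
radical of $B$, and declare its roots to be \emph{negative}. Then
$\Nt=G\times^B\n=T^*(G/B)$. A weight $\nu\in\Lambda$ defines a $B$-module
$\Ce_\nu$, and so a line bundle on $G/B$. We denote this bundle and its
pull-backs by $\cO(\nu)$, and put
$$A_\nu=R\pi_*\cO_{\Nt}(\nu),\qquad d=\dim G/B.$$
The fibers of $\pi$ lie in $G/B$, so $A_\nu$ has cohomology only in degrees
$0,\dots,d$.

Let $W$ be the Weyl group, $w_0$ its longest element, and $V_\mu$ the
irreducible $G$-module of highest weight $\mu$. Write $\mu\preceq\lambda$ if
$\lambda-\mu$ is a sum of positive roots. Every element of
$(\Lambda^+,\preceq)$ has finite height. For $\lambda\in\Lambda^+$, the
categories $\D_{\preceq\lambda}$ and $\D_{\prec\lambda}$ are generated by the
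$A_\mu$ with $\mu$ \emph{dominant} and $\mu\preceq\lambda$, respectively
$\mu\prec\lambda$.

\begin{Fact}\label{F1}
a) {\rm(\cite{K}, \cite{He})} $R\pi_*\cO_{\Nt}=\cO_\N$.

b) {\rm(Equivariant Grothendieck--Serre duality, see \cite{LH}.)} The
duality functor $\DD$ is an anti-autoequivalence of $\D$, and duality
commutes with $R\pi_*$. Since the canonical bundle of $T^*(G/B)$ is
equivariantly trivial, $\DD A_\nu\cong A_{-\nu}[2d]$.
\end{Fact}

The $B$-module $V_\mu$ has a filtration with one-dimensional subquotients and
top quotient $\Ce_\mu$. This filters $V_\mu\otimes\cO_{\Nt}$ by line bundles.
By Fact~\ref{F1}(a) we get a distinguished triangle
\begin{equation}\label{free}
N_\mu\to V_\mu\otimes\cO_\N\to A_\mu,\qquad
N_\mu\in\langle A_\nu\mid\nu\text{ a weight of }V_\mu\rangle .
\end{equation}

\begin{Prop}\label{W}
For $\lambda\in\Lambda^+$ and $\nu\in W\lambda$ there is a morphism
$A_\nu\to A_\lambda$ whose cone lies in $\D_{\prec\lambda}$. In particular,
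$A_\nu\in\D_{\preceq\lambda}$.
\end{Prop}

\begin{proof}
We use induction on $\lambda$. Let $\nu\in W\lambda$, let $\alpha$ be a
simple root with $n=\langle\nu,\alpha^\vee\rangle>0$, and let $s$ be its
reflection. It suffices to find a morphism $A_{s\nu}\to A_\nu$ with cone in
$\D_{\prec\lambda}$. Indeed, a chain of such steps leads from any element of
$W\lambda$ to $\lambda$, and the condition on the cone is preserved under
composition.

Let $Q\supset B$ be the minimal parabolic subgroup of $\alpha$, and
$\n_\alpha$ the Lie algebra of its unipotent radical. The hyperplane
$\n_\alpha\subset\n$ is cut out by a linear form of weight $\alpha$. So the
divisor $\Nt_\alpha=G\times^B\n_\alpha$ in $\Nt$ has ideal sheaf
$\cO(\alpha)$. Putting $C_\eta=R\pi_*\cO_{\Nt_\alpha}(\eta)$, we get
distinguished triangles
\begin{equation}\label{div}
A_{\eta+\alpha}\to A_\eta\to C_\eta\qquad(\eta\in\Lambda).
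\end{equation}
On $\Nt_\alpha$ the map $\pi$ factors through the $\mathbb P^1$-bundle
$q:\Nt_\alpha\to G\times^Q\n_\alpha$, and $R^iq_*\cO(\eta)$ is the vector
bundle attached to the $Q$-module $H^i(Q/B,\cO(\eta))$.

If $n=1$, then $\cO(s\nu)$ has degree $-1$ on $Q/B$. So $C_{s\nu}=0$, and
\eqref{div} gives $A_{s\nu}\cong A_{s\nu+\alpha}=A_\nu$.

If $n\ge2$, then $\cO(s\nu)$ has only $H^1$ on $Q/B$, and $\cO(\nu-\alpha)$
has only $H^0$. By Bott's theorem in rank one, both are the irreducible
$Q$-module of highest weight $\nu-\alpha$. Hence
$C_{s\nu}\cong C_{\nu-\alpha}[-1]$, and \eqref{div} gives morphisms
$$A_{s\nu}\to C_{s\nu}\cong C_{\nu-\alpha}[-1]\to A_\nu$$
with cones $A_{s(\nu-\alpha)}[1]$ and $A_{\nu-\alpha}$. Now $\nu-\alpha$ is a
weight of $V_\lambda$, and
$|\nu-\alpha|^2=|\lambda|^2-(n-1)|\alpha|^2<|\lambda|^2$. So its dominant
conjugate is $\prec\lambda$, and both cones lie in $\D_{\prec\lambda}$ by
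induction.
\end{proof}

\begin{Prop}\label{orth}
Let $\lambda,\mu\in\Lambda^+$.

a) $\Hom^\bullet(A_\mu,A_\lambda)=0$ unless $\lambda\preceq\mu$. Moreover
$\Hom^{<0}(A_\lambda,A_\lambda)=0$ and $\End(A_\lambda)=\Ce$.

b) $\Hom^\bullet(A_{w_0\mu},A_\lambda)=0$ if $\lambda\ne\mu$.
\end{Prop}

\begin{Lem}\label{wt}
For $\lambda,\mu\in\Lambda^+$, the space
$\Hom^\bullet(V_\mu\otimes\cO_\N,A_\lambda)$ vanishes unless
$\lambda\preceq\mu$. For $\lambda=\mu$ it is $\Ce$, placed in degree $0$.
\end{Lem}

\begin{proof}
Since $\N$ is affine and $G$ is reductive, this space is
$\Hom_G(V_\mu,H^\bullet(\Nt,\cO(\lambda)))$. Pushing forward to $G/B$ and
using Frobenius reciprocity \cite{Bo}, we identify it with
$H^\bullet(\n,V_\mu^*\otimes\operatorname{Sym}\n^*\otimes\Ce_\lambda)^T$.
This is the cohomology of the weight zero part of the complex
$$\textstyle\bigwedge^\bullet\n^*\otimes\operatorname{Sym}\n^*\otimes
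V_\mu^*\otimes\Ce_\lambda .$$
The weights of $\n^*$ are the positive roots. So all weights of the complex
are $\succeq\lambda-\mu$, and $\lambda-\mu$ occurs exactly once, in
degree~$0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orth}]
a) Fix $\lambda$ and write $\Phi^n=\Hom^n(-,A_\lambda)$. Let $\mu$ be
dominant, with $\mu=\lambda$ or $\lambda\not\preceq\mu$. Every dominant
$\kappa\prec\mu$ satisfies $\lambda\not\preceq\kappa$, so by induction on
$\mu$ we may assume that $\Phi^\bullet$ vanishes on $\D_{\prec\mu}$. By
Proposition~\ref{W}, for each weight $\nu$ of $V_\mu$ the graded space
$\Phi^\bullet(A_\nu)$ is then either zero or isomorphic to
$\Phi^\bullet(A_\mu)$.

Suppose that $\Phi^\bullet(A_\mu)\ne0$. As the complexes are bounded, there
is a least $n$ with $\Phi^n(A_\mu)\ne0$. Then $\Phi^{n-1}(N_\mu)=0$, and
\eqref{free} gives an injection
$$\Phi^n(A_\mu)\hookrightarrow\Phi^n(V_\mu\otimes\cO_\N).$$
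By Lemma~\ref{wt} we must have $\mu=\lambda$, $n=0$ and
$\dim\Phi^0(A_\lambda)=1$. Since $A_\lambda\ne0$ by the same lemma, this
proves (a).

b) If $\lambda\not\preceq\mu$, apply (a), using
$A_{w_0\mu}\in\D_{\preceq\mu}$. Otherwise $\mu\not\preceq\lambda$. The map
$\lambda\mapsto\lambda^*=-w_0\lambda$ is an automorphism of
$(\Lambda^+,\preceq)$, and Fact~\ref{F1}(b) gives
$$\Hom^\bullet(A_{w_0\mu},A_\lambda)\cong
\Hom^\bullet(A_{w_0\lambda^*},A_{\mu^*}).$$
This vanishes by the first case.
\end{proof}

Now put
$$\nabla_\lambda=A_\lambda[d],\qquad\Delta_\lambda=A_{w_0\lambda}[d]\qquad
(\lambda\in\Lambda^+),$$
and let $\phi_\lambda:\Delta_\lambda\to\nabla_\lambda$ be the shift of the
morphism from Proposition~\ref{W}. Its cone lies in $\D_{\prec\lambda}$. So
by Proposition~\ref{orth}(a), composition with $\phi_\lambda$ identifies
$\Hom^\bullet(\nabla_\lambda,\nabla_\lambda)$ with
$\Hom^\bullet(\Delta_\lambda,\nabla_\lambda)$. Proposition~\ref{orth}
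therefore shows that \emph{conditions {\rm(Q1)} and {\rm(Q2)} hold} for
$I=\Lambda^+$.

\begin{Thm}[Bezrukavnikov]\label{main}
Let $\le$ be any total order on $\Lambda^+$ refining $\preceq$. The objects
$A_\lambda$, $\lambda\in\Lambda^+$, form a quasi-exceptional set, and they
generate $\D$. The objects $A_{w_0\lambda}$ form a dual set, which is
quasi-exceptional for the opposite order.
\end{Thm}

\begin{proof}
The set $\{A_\lambda\}$ is quasi-exceptional by Proposition~\ref{orth}(a),
and $\{A_{w_0\lambda}\}$ is dual to it by (Q1) and (Q2). These two conditions
also give $\Hom^\bullet(\Delta_\lambda,\Delta_\mu)=0$ for $\mu<\lambda$, and
$\Hom^\bullet(\Delta_\lambda,\Delta_\lambda)\cong
\Hom^\bullet(\Delta_\lambda,\nabla_\lambda)$. This proves the last assertion.

For generation we apply Proposition~\ref{gen}. Its hypothesis (a) holds
because the $A_\nu$ lie in degrees $0,\dots,d$. The sheaves
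$V_\mu\otimes\cO_\N$ lie in $\D_{\Lambda^+}$ by \eqref{free} and
Proposition~\ref{W}. As $\N$ is affine, every equivariant coherent sheaf is a
quotient of a finite sum of them, which gives hypothesis~(b).
\end{proof}

\subsection{Comparison with the perverse $t$-structure}
We need the basic properties of perverse coherent sheaves for the middle
perversity, and the semismallness of $\pi$.

\begin{Fact}\label{F2}
a) {\rm(\cite[Lemma 5, Theorem 1, Corollary 4, Example 1]{B2}; also
\cite[\S\S3--4]{AB}.)} Let $\D^{p,\le0}$ consist of the complexes $M\in\D$
such that $\dim O\le-2n$ for every $n$ and every orbit
$O\subset\supp H^n(M)$. Put $\D^{p,\ge0}=\DD(\D^{p,\le0})$. This is a
$t$-structure on $\D$. The irreducible objects of its core $\cP$ are the
minimal extensions $IC_{O,E}$, $(O,E)\in\bO$, and these are pairwise
nonisomorphic.

b) {\rm(\cite[\S3.3]{CG}.)} If $x$ lies in an orbit $O\subset\N$, then
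$\dim\pi^{-1}(x)\le d-\frac12\dim O$.
\end{Fact}

\begin{Cor}\label{perv}
a) The $t$-structure of the set $\{A_\lambda[d]\mid\lambda\in\Lambda^+\}$ is
the perverse $t$-structure.

b) The category $\cP$ is quasi-hereditary. Its standard objects are the
$A_{w_0\lambda}[d]$, its costandard objects are the $A_\lambda[d]$, and its
irreducible objects are the $IC_{O,E}$.
\end{Cor}

\begin{proof}
The sheaf $H^n(A_\nu[d])=R^{n+d}\pi_*\cO(\nu)$ is supported where the fibers
of $\pi$ have dimension $\ge n+d$. By Fact~\ref{F2}(b) this happens only over
orbits of dimension $\le-2n$. So $A_\nu[d]\in\D^{p,\le0}$ for all
$\nu\in\Lambda$. Since $\DD(A_\nu[d])\cong A_{-\nu}[d]$, all these objects
lie in $\cP$. By Theorem~\ref{main} we have $\D=\D_{\Lambda^+}$, so (a)
follows from the uniqueness in Proposition~\ref{sort}. Then (b) follows from
Proposition~\ref{irr} and Fact~\ref{F2}(a).
\end{proof}

\begin{Cor}\label{LV}
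a) Each of the families $\{[A_\lambda]\}_{\lambda\in\Lambda^+}$ and
$\{[IC_{O,E}]\}_{(O,E)\in\bO}$ is a $\mathbb Z$-basis of the Grothendieck
group of $\D$.

b) For a bijection $\gamma:\Lambda^+\to\bO$ the following conditions, each
imposed for all $\lambda$, are equivalent. Exactly one bijection satisfies
them.
\begin{itemize}
\item[(i)] $\Hom(IC_{\gamma(\lambda)},A_\lambda[d])\ne0$.
\item[(i$'$)] $\Hom(A_{w_0\lambda}[d],IC_{\gamma(\lambda)})\ne0$.
\item[(ii)] Some morphism $IC_{\gamma(\lambda)}\to A_\lambda[d]$ has its cone
in $\D_{\prec\lambda}$.
\item[(ii$'$)] Some morphism $A_{w_0\lambda}[d]\to IC_{\gamma(\lambda)}$ has
its cone in $\D_{\prec\lambda}$.
\item[(iii)] $IC_{\gamma(\lambda)}\in\D_{\preceq\lambda}$.
\item[(iv)] $[IC_{\gamma(\lambda)}]$ is a combination of the $[A_\mu]$ with
dominant $\mu\preceq\lambda$.
\item[(v)] $[IC_{\gamma(\lambda)}]-(-1)^d[A_\lambda]$ is a combination of the
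$[A_\mu]$ with dominant $\mu\prec\lambda$.
\end{itemize}
\end{Cor}

\begin{proof}
Let $L_\lambda$ be the image of $\phi_\lambda$ in $\cP$. The $L_\lambda$ and
the $IC_{O,E}$ are two lists of the irreducible objects of $\cP$. The
$t$-structure is bounded, since its core generates $\D$, and objects of $\cP$
have finite length. So the $[L_\lambda]$ form a basis. By
Proposition~\ref{irr}(b), the classes $[\nabla_\lambda]=(-1)^d[A_\lambda]$
are obtained from it by a matrix which is unitriangular for $\preceq$. This
proves (a).

By Proposition~\ref{irr}(b), the bijection defined by
$IC_{\gamma(\lambda)}\cong L_\lambda$ satisfies all the conditions. For an
arbitrary bijection we have $IC_{\gamma(\lambda)}\cong L_{\sigma(\lambda)}$,
where $\sigma$ is a permutation of $\Lambda^+$. Either of (i), (i$'$) forces
$\sigma=\mathrm{id}$, by Proposition~\ref{irr}(a). Each of the remaining
conditions implies (iv), and hence, by unitriangularity,
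$\sigma(\lambda)\preceq\lambda$ for all $\lambda$. Induction on $\lambda$ now
gives $\sigma=\mathrm{id}$.
\end{proof}

\begin{Rem}
In \cite{B1} the results are stated for the order in which $\mu$ precedes
$\lambda$ when it lies in the convex hull of $W\lambda$. That order refines
$\preceq$, and all its heights are finite. So Theorem~\ref{main} covers every
total order allowed there, and the proof of Corollary~\ref{LV} applies
unchanged with that order in place of $\preceq$.
\end{Rem}

\begin{thebibliography}{BCRPZ}

\bibitem[A]{A} P.~N.~Achar, \emph{Perverse coherent sheaves on the nilpotent
cone in good characteristic}, Proc. Sympos. Pure Math. \textbf{86} (2012),
1--23; arXiv:1109.2813.

\bibitem[AB]{AB} D.~Arinkin, R.~Bezrukavnikov, \emph{Perverse coherent
sheaves}, Mosc. Math. J. \textbf{10} (2010), 3--29.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux
pervers}, Ast\'erisque \textbf{100} (1982).

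\bibitem[B1]{B1} R.~Bezrukavnikov, \emph{Quasi-exceptional sets and
equivariant coherent sheaves on the nilpotent cone}, Represent. Theory
\textbf{7} (2003), 1--18; arXiv:math/0102039.

\bibitem[B2]{B2} R.~Bezrukavnikov, \emph{Perverse coherent sheaves (after
Deligne)}, arXiv:math/0005152.

\bibitem[B3]{B3} R.~Bezrukavnikov, \emph{On tensor categories attached to
cells in affine Weyl groups}, Adv. Stud. Pure Math. \textbf{40} (2004),
69--90.

\bibitem[BCRPZ]{BCRPZ} R.~Biswas, H.~Chen, K.~Manali Rahul, C.~J.~Parker,
J.~Zheng, \emph{Bounded $t$-structures, finitistic dimensions, and
singularity categories of triangulated categories}, arXiv:2401.00130.

\bibitem[Bo]{Bo} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math.
\textbf{66} (1957), 203--248.

\bibitem[Br]{Br} B.~Broer, \emph{Line bundles on the cotangent bundle of the
flag variety}, Invent. Math. \textbf{113} (1993), 1--20.

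\bibitem[CG]{CG} N.~Chriss, V.~Ginzburg, \emph{Representation theory and
complex geometry}, Birkh\"auser, 1997.

\bibitem[De]{De} M.~Demazure, \emph{A very simple proof of Bott's theorem},
Invent. Math. \textbf{33} (1976), 271--272.

\bibitem[He]{He} W.~H.~Hesselink, \emph{Cohomology and the resolution of the
nilpotent variety}, Math. Ann. \textbf{223} (1976), 249--252.

\bibitem[K]{K} B.~Kostant, \emph{Lie group representations on polynomial
rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem[LH]{LH} J.~Lipman, M.~Hashimoto, \emph{Foundations of Grothendieck
duality for diagrams of schemes}, Lecture Notes in Math. \textbf{1960},
Springer, 2009.

\bibitem[Na]{Na} V.~Nandakumar, \emph{Equivariant coherent sheaves on the
exotic nilpotent cone}, Represent. Theory \textbf{17} (2013), 663--681.

\bibitem[Ne]{Ne} A.~Neeman, \emph{Bounded $t$-structures on the category of
perfect complexes}, arXiv:2202.08861.

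\bibitem[OS]{OS} S.~Oppermann, J.~\v S\v tov\'\i\v cek, \emph{Generating the
bounded derived category and perfect ghosts}, arXiv:1006.3568.

\end{thebibliography}

\end{document}
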